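\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\begin{document}
\begin{center}
{\bf THE SIXTH DE WITT--SEELEY--GILKEY COEFFICIENT\\
FOR MINIMAL OPERATORS OF ARBITRARY ORDER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The local, untraced heat kernel coefficient $E_6$ is obtained in closed form
for every minimal differential operator of order $2r$ on a Riemannian manifold
of any dimension. An arbitrary matrix term of order $2r-1$ is allowed.
\end{abstract}

Let $\Delta$ be a differential operator of order $2r$ with positive scalar
principal symbol, acting in a vector bundle over a closed Riemannian manifold
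of dimension $n$. By Seeley's theory [1], as $t\to+0$,
\[
\langle x|\exp(-t\Delta)|x\rangle\sim\sum_{m\ge0}E_m(x|\Delta)\,t^{(m-n)/2r}.
\tag{1}
\]
The De Witt--Seeley--Gilkey coefficients $E_m$ are local and vanish for odd
$m$. In six dimensions $E_6$ governs the one--loop logarithmic divergence and
the conformal anomaly.

For $r>1$ the coefficients can in principle be generated by the covariant
Fourier transform [2,3], by nested commutators [4,5], or by Fedosov
quantization [6]. We combine the commutator expansion of [4,5] with the
geodesic Weyl symbols of [7,8]. In these symbols the geometry entering $E_6$ is
carried by two differential operators and one product, and all three can be
written down.

We treat the general minimal operator
\[
\Delta=D^r+P,\qquad D=-\Box,\qquad
P=\sum_{s=0}^{2r-1}P^{\mu_1\dots\mu_s}\nabla_{\mu_1}\cdots\nabla_{\mu_s}.
\tag{2}
\]
Here $\nabla$ contains the Levi-Civita connection and any bundle connection.
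The coefficients are matrices, symmetric in their indices. For $r=2$,
\[
\Delta=\Box^2+B^{\mu\nu\lambda}\nabla_\mu\nabla_\nu\nabla_\lambda
+V^{\mu\nu}\nabla_\mu\nabla_\nu+N^\mu\nabla_\mu+X. \tag{3}
\]
For (3) in arbitrary dimension, $E_2$ and $E_4$ were found by Gusynin [2] when
$B=0$ and by Shovkovy [9] in general. They were recomputed in [3,5]. The
coefficient $E_6$ is known for $r=1$ (Gilkey [10]), and hence for powers of
second--order operators [11]. Beyond this, the most general formula known to us
is Casarin's [12], which extends the flat--space result of Casarin and
Tseytlin [13]. It has four restrictions: $r=2$, $n=6$, $B=0$, and only the
integrated trace is given.

Formula (23) below removes all four. Formula (25) is a shorter expression for
the integrated trace in the same generality. Both are index--free finite sums
of explicit operators, with no recursion left to solve. We expand the trace
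fully, in (26) and (27), when the term of order $2r-1$ is absent.

Indices refer to orthonormal frames, and a vector written in place of an index
is contracted with it. We put $[\nabla_\mu,\nabla_\nu]=W_{\mu\nu}$ on sections,
$j_\nu=\nabla_\mu W_{\mu\nu}$ and $R_{\mu\nu}=R_{\alpha\mu\alpha\nu}$, with
$R>0$ on spheres. We give \emph{weight} 1 to $\nabla$, weight 2 to the
curvatures and weight $2r-s$ to $P^{\mu_1\dots\mu_s}$. The part of weight $m$ is
denoted by $[\,\cdot\,]_m$, and $O(m)$ stands for terms of weight at least $m$.
By scaling, $E_m$ is the part of weight $m$ of the expansion (1) at $t=1$.

For nearby points write $x=\exp_z(v/2)$, $y=\exp_z(-v/2)$ and
$dx\,dy=J\,dz\,dv$. The geodesic flow preserves $dz\,dv$, so $J$ is also the
Jacobian of the exponential map from $x$ to $y$. Following [7,8], we define the
symbol $a$ of an operator with kernel $K$ by
\[
K(x,y)=J^{-1/2}I(x,z)\,k(z,v)\,I(z,y),\qquad
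a(z,\xi)=\int dv\,e^{-i\xi\cdot v}k(z,v), \tag{4}
\]
where $I$ is parallel transport. On symbols, $v_\mu=i\partial_\mu$ with
$\partial_\mu=\partial/\partial\xi_\mu$, and $\partial_v=i\xi$. The derivative
$\nabla$ acts on tensor coefficients and commutes with $v$ and $\xi$. Put
\[
\lambda=\xi^2,\qquad \rho_{\mu\nu}=R_{\mu v\nu v},\qquad w_\mu=W_{v\mu},
\qquad \dot a=\xi\cdot\nabla a .
\]
A prime means $v\cdot\nabla$ on a tensor and $d/d\lambda$ on a function of
$\lambda$.

A variation $(\delta z,\delta v)$ produces along $\exp_z(\tau v)$ the Jacobi
field
\begin{align*}
Y(\tau)={}&\Big(1-\tfrac{\tau^2}{2}\rho-\tfrac{\tau^3}{6}\rho'
+\tfrac{\tau^4}{24}(\rho^2-\rho'')\Big)\delta z\\
&+\Big(\tau-\tfrac{\tau^3}{6}\rho-\tfrac{\tau^4}{12}\rho'
+\tfrac{\tau^5}{120}(\rho^2-3\rho'')\Big)\delta v+O(5), \tag{5}
\end{align*}
with $\delta x=Y(\frac12)$ and $\delta y=Y(-\frac12)$. Since $J$ is even in $v$,
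this gives
\[
\log J=-\tfrac16R_{vv}-\tfrac1{180}\rho_{\mu\nu}\rho_{\mu\nu}
-\tfrac1{240}R''_{vv}+O(6). \tag{6}
\]
In normal coordinates and radial gauge at $x$, symmetrized covariant
derivatives at $x$ are partial derivatives. Using $dy=J\,dv$ and moving the
coefficients from $x$ to $z$, we find the symbol of $P$:
\[
p=J^{-1/2}e^{v\cdot\nabla/2}\sum_s i^sP_{\xi\dots\xi}=p_1+p_2+\dots \tag{7}
\]
The part $p_m$ has weight $m$ and degree $2r-m$ in $\xi$. For the operator (3),
\begin{gather*}
p_1=-iB_{\xi\xi\xi},\qquad p_2=-V_{\xi\xi}+\tfrac32\nabla_\mu B_{\mu\xi\xi},\\
p_3=i\big(\hat N_\xi+\tfrac34\nabla_\mu\nabla_\nu B_{\mu\nu\xi}
+\tfrac12R_{\mu\nu}B_{\mu\nu\xi}\big),\\
p_4=\hat X-\tfrac18\nabla_\mu\nabla_\nu\nabla_\alpha B_{\mu\nu\alpha}
-\tfrac14R_{\mu\nu}\nabla_\alpha B_{\mu\nu\alpha}, \tag{8}\\
\hat N_\nu=N_\nu-\nabla_\mu V_{\mu\nu},\qquad
\hat X=X-\tfrac12\nabla_\mu N_\mu+\tfrac14\nabla_\mu\nabla_\nu V_{\mu\nu}
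+\tfrac16R_{\mu\nu}V_{\mu\nu}.
\end{gather*}

The diagonal of a product of two operators is
$\int dy\,K_a(x,y)K_b(y,x)$. Both kernels refer to the same geodesic, and their
factors $J^{-1/2}$ cancel against $dy=J\,dv$. Expanding the integrand from
$z=\exp_x(-v/2)$ to $x$ gives this diagonal, with no curvature corrections, as
\[
(a|b)=\sum_{s\ge0}\frac{(-i/2)^s}{s!}\,\nabla_{\mu_1}\cdots\nabla_{\mu_s}
\int\frac{d^n\xi}{(2\pi)^n}\,(\partial_{\mu_1}\cdots\partial_{\mu_s}a)\,b. \tag{9}
\]
The trace of the product is therefore
$\langle a,b\rangle=\int dx\,d^n\xi\,(2\pi)^{-n}\tr(ab)$.

We next find the operators $S$ and $C$ that act on symbols as $\frac12\{D,\cdot\}$
and $\frac12[D,\cdot\,]$. The covariant variation of $I(\exp_z\tau v,z)$ is
$I\int_0^\tau w(\tau_1)\cdot Y(\tau_1)\,d\tau_1$. Write $w^\pm k=wk\pm kw$, and
similarly for other matrices. By (5), the covariant derivatives of $IkI$ along
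$\delta z$ and $\delta v$ act on $k$ as
\begin{align*}
\cD&=\nabla+\tfrac12w^++\tfrac18w'^-+\tfrac1{48}(w''-\rho w)^++O(5),\\
\cE&=\partial_v+\tfrac18w^-+\tfrac1{24}w'^++\tfrac1{384}(3w''-\rho w)^-\\
&\qquad+\tfrac1{1920}(2w'''-2\rho w'-\rho'w)^++O(6). \tag{10}
\end{align*}
Inverting (5) at $\tau=\pm\frac12$ gives
\begin{align*}
\nabla_x+\nabla_y&=(1+\tfrac18\rho)\cD+\tfrac1{24}\rho'\cE+O(5),\\
\tfrac12(\nabla_x-\nabla_y)&=\big(1+\tfrac1{24}\rho+\tfrac7{5760}\rho^2
+\tfrac1{640}\rho''\big)\cE+\tfrac1{192}\rho'\cD+O(6). \tag{11}
\end{align*}
We write $-\frac12(\Box_x\pm\Box_y)$ in divergence form for the measure
$J\,dz\,dv$ and conjugate by $J^{1/2}=e^\ell$. To the required weight, the
conjugation adds to $S$ the potential
$\partial_v^2\ell+\frac1{12}\partial_v\rho\,\partial_v\ell+(\partial_v\ell)^2
+\frac14\Box\ell$, and to $C$ the potential $\nabla\cdot\partial_v\ell$. The
Bianchi identities give
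\begin{align*}
\partial_v^2(\rho_{\mu\nu}\rho_{\mu\nu})&=4R_{\mu\nu}\rho_{\mu\nu}
+6R_{v\alpha\beta\gamma}R_{v\alpha\beta\gamma},\\
\partial_v^2R''_{vv}&=6R''+2\Box R_{vv}+4R_{v\mu}R_{v\mu}-4R_{\mu\nu}\rho_{\mu\nu}.
\end{align*}
Hence
\begin{align*}
S={}&-\cE\big(1+\tfrac1{12}\rho+\tfrac1{240}\rho^2+\tfrac1{320}\rho''\big)\cE
-\tfrac14\cD(1+\tfrac14\rho)\cD\\
&-\tfrac1{64}(\cE\rho'\cD+\cD\rho'\cE)-\tfrac16R-3M_{vv}+O(6), \tag{12}\\
C={}&-\tfrac12\cD(1+\tfrac16\rho)\cE-\tfrac12\cE(1+\tfrac16\rho)\cD
-\tfrac1{24}\cE\rho'\cE-\tfrac1{12}R'+O(5), \tag{13}\\
M_{\mu\nu}={}&\tfrac1{180}\big(R_{\mu\alpha\beta\gamma}R_{\nu\alpha\beta\gamma}
+R_{\alpha\beta}R_{\alpha\mu\beta\nu}-2R_{\mu\alpha}R_{\nu\alpha}\big)\\
&+\tfrac1{240}\nabla_\mu\nabla_\nu R+\tfrac1{120}\Box R_{\mu\nu}. \tag{14}
\end{align*}
Sorted by weight, $S=\lambda+S_2+S_3+\dots$ and $C=C_1+C_2+\dots$, where
\[
S_2=\tfrac1{12}\xi\rho\xi-\tfrac i4w^-\!\cdot\xi-\tfrac14\Box-\tfrac16R,\qquad
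C_1=-i\xi\cdot\nabla. \tag{15}
\]

Functions of $S$ are simple for the following reason. Put
$\ad=[\lambda,\cdot\,]$, so that $\ad v=-2i\xi$. By the antisymmetry of the
curvatures, each term of $S_m$, $2\le m\le5$, consists of rotation generators
$\xi_\mu v_\nu-\xi_\nu v_\mu$ and at most $m-2$ further factors $v$. Rotations
commute with $\lambda$, so $\ad^{m-1}S_m=0$. Expand $(S-\zeta)^{-1}$ in powers of
$\sigma=S-\lambda$ and move the functions of $\lambda$ to the left. This gives
\begin{align*}
\Phi(S)={}&\Phi+\sum_{s=0}^3\frac{(-1)^s}{(s+1)!}\Phi^{(s+1)}\ad^s\sigma
+\tfrac12\Phi''\sigma^2\\
&-\tfrac16\Phi'''\big(S_2\ad S_3+2(\ad S_3)S_2\big)+O(6) \tag{16}
\end{align*}
for $\Phi=(\lambda-\zeta)^{-1}$. Contour integration extends (16) to all the
functions used below.

The heat kernel of $D$ has
$k=(4\pi t)^{-n/2}e^{-v^2/4t}\sum_s t^s\Omega_s(z,v)$, where $\Omega_s$ are De
Witt's coefficients. It satisfies $\partial_tk=-Sk$. Since $\rho v=0$ and
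$w\cdot v=0$, this becomes $(s+v\cdot\partial_v)\Omega_s=-S\Omega_{s-1}$ with
$\Omega_0=1$. From (12),
\begin{align*}
S\Omega_0={}&-\tfrac16R+\tfrac13j_v-3M_{vv}-\tfrac14w_\mu w_\mu
+\tfrac1{48}[w_\mu,w'_\mu]-\tfrac1{96}\nabla\cdot(w''+5\rho w)\\
&-\partial_v\cdot\big(\tfrac1{480}w'''+\tfrac7{1440}\rho w'+\tfrac7{480}\rho'w\big)+O(6).
\end{align*}
The divergences follow from $\partial_v\cdot T'=\nabla\cdot T+(\partial_v\cdot T)'$
and
\[
\nabla\cdot T'=(\nabla\cdot T)'-[w_\mu,T_\mu]+R_{v\mu}T_\mu
-\rho_{\mu\nu}\,\partial T_\mu/\partial v_\nu .
\]
With $\cM_{\mu\nu}=M_{\mu\nu}+\frac1{12}W_{\mu\alpha}W_{\nu\alpha}$, two steps of
the recursion give, up to $O(6)$,
\begin{align*}
\Omega_1={}&\tfrac16R-\tfrac16j_v+\cM_{vv}-\tfrac1{240}j''_v-\tfrac1{120}[w_\mu,w'_\mu]\\
&+\tfrac1{60}(\nabla_\mu R_{vv}-R'_{v\mu})w_\mu+\tfrac1{180}R_{v\mu}w'_\mu
+\tfrac1{90}\rho_{\mu\nu}\nabla_\mu w_\nu, \tag{17}\\
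\Omega_2={}&\tfrac1{180}(R_{\mu\nu\alpha\beta}R_{\mu\nu\alpha\beta}-R_{\mu\nu}R_{\mu\nu})
+\tfrac1{72}R^2+\tfrac1{30}\Box R+\tfrac1{12}W_{\mu\nu}W_{\mu\nu}\\
&-\tfrac1{60}\Box j_v-\tfrac1{60}[w_\mu,j_\mu]-\tfrac1{120}[W_{\mu\nu},W'_{\mu\nu}]
-\tfrac1{36}Rj_v+\tfrac1{180}R_{v\mu}j_\mu\\
&+\tfrac1{30}\big(w_\mu\nabla_\mu R+W_{\mu\nu}\nabla_\nu R_{v\mu}\big)
+\tfrac1{90}\big(R_{\mu\nu}\nabla_\mu w_\nu+R_{v\alpha\mu\nu}\nabla_\alpha W_{\mu\nu}\big).
\tag{18}
\end{align*}
The symbol of $\Phi(D)$ is $\Phi-\Omega_1\Phi'+\Omega_2\Phi''-\Omega_3\Phi'''+\dots$.
Of $\Omega_3$ we need only its value at $v=0$. This is the coefficient of $t^3$ in
$(4\pi t)^{n/2}\langle x|e^{t\Box}|x\rangle$, computed in [10]. It does not
depend on $P$ and is not reproduced here.

The last geometric ingredient is the symbol $a\star b$ of a product, through
weight 3. It was obtained in [7] for scalars and in [8] for bundles. We rederive
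it in a compact form. In normal coordinates $Z$ and radial gauge at $z$, up to
$O(4)$, the coframe is $(1-\frac16\rho(Z)-\frac1{12}\rho'(Z))\,dZ$. Here
$\rho(Z)$ and $\rho'(Z)$ denote $\rho$ and $\rho'$ at $v=Z$. A geodesic with
velocity $U$ obeys
\[
dU_\mu/d\tau=-\tfrac23R_{\mu UZU}-\tfrac5{12}\nabla_ZR_{\mu UZU}
+\tfrac1{12}\nabla_UR_{\mu ZUZ}.
\]
Suppose a geodesic segment has midpoint $z_1$, and tangent $v_1$ there in the
radial frame. Its endpoints then have half--sum
$z_1-\frac1{12}\rho(v_1)z_1+O(3)$ and difference
\[
v_1+\tfrac16\rho(z_1)v_1+\tfrac1{12}\rho'(z_1)v_1-\tfrac1{48}\rho'(v_1)z_1+O(4).
\]
Apply this to the sides $(x,u)$ and $(u,y)$ in $\int du\,K_a(x,u)K_b(u,y)$,
where $x=-y=v/2$. Put $\rho_i=\rho(v_i)$ and
$\kappa=\rho_2'v_1-\rho_1'v_2$. Then
\begin{gather*}
x-u=v_1+\tfrac1{24}\rho_2v_1+\tfrac1{96}\kappa,\qquad
u-y=v_2+\tfrac1{24}\rho_1v_2+\tfrac1{96}\kappa,\\
z_1=\tfrac12v_2+\tfrac1{16}\rho_1v_2,\qquad z_2=-\tfrac12v_1-\tfrac1{16}\rho_2v_1 .
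\end{gather*}
Let the indices 1 and 2 on $R$, $W$, $\nabla$ mean contraction with $v_1$ and
$v_2$, and put $Q=\nabla_2R_{11}-\nabla_1R_{22}$. Passing from $(v,u)$ to
$(v_1,v_2)$, with the Riemannian volume at $u$, produces the factor
$1+\frac1{12}R_{12}-\frac1{48}Q$. The three powers of $J$ from (4) produce
$1-\frac16R_{12}+\frac1{24}Q$. Transport along a segment from $Z_1$ to $Z_2$ is
$1-\frac12W_{Z_1Z_2}-\frac16\nabla_{Z_1+Z_2}W_{Z_1Z_2}$. Collecting these factors,
\begin{gather*}
a\star b=(1+\omega)\,H_0\,(e^{z_1\cdot\nabla}a)\,H_1\,(e^{z_2\cdot\nabla}b)\,H_2+O(4),
\tag{19}\\
\omega=-\tfrac i{24}\xi\cdot(\rho_2v_1+\rho_1v_2)-\tfrac i{48}\xi\cdot\kappa
-\tfrac1{12}R_{12}+\tfrac1{48}Q,\\
H_0=1+\tfrac18W_{12}+\tfrac1{48}(\nabla_1+2\nabla_2)W_{12},\qquad
H_1=1+\tfrac14W_{12}+\tfrac1{16}(\nabla_2-\nabla_1)W_{12},\\
H_2=1+\tfrac18W_{12}-\tfrac1{48}(2\nabla_1+\nabla_2)W_{12}.
\end{gather*}
In (19), $v_1=i\partial$ acts only on $a$ and $v_2=i\partial$ only on $b$. The
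exponentials are covariant Taylor series with $z_1,z_2$ held fixed.

We now expand in $P$. Put $\varphi=\lambda^r$ and $f=e^{-\varphi}$. Let $g_k$ be the
mean of $\exp(-\sum\theta_i\varphi(\lambda_i))$ over the simplex $\theta_i\ge0$,
$\sum\theta_i=1$ in $k$ variables. Duhamel's formula reads
\[
e^{-\Delta}\sim\sum_{k\ge0}\frac{(-1)^k}{k!}\,g_{k+1}(\lambda_0,\dots,\lambda_k)\,
\underbrace{P\cdots P}_{k}, \tag{20}
\]
where $\lambda_i$ stands for $D$ inserted after the $i$th factor $P$. The
difference $\delta_i=\lambda_{i-1}-\lambda_i$ replaces that factor by $[D,P]$.

Only $k\le6$, and Taylor terms of degree at most $6-k$ in the $\delta_i$,
contribute through weight 6. To see this, note that the $k$th term of (20) is
the contour integral of $\prod_i(\lambda_i^r-\zeta)^{-1}P\cdots P$, the $k$th term
of the iterated resolvent identity. In Seeley's calculus with parameter [1] it
has order $-2r-k$, and each $\delta_i$ has one order less than $\lambda_i$. The
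Taylor remainder of this rational function about $\lambda_0$ is a finite sum of
products of resolvents, powers of $D$ and commutators. It has order at most
$-2r-7$, as does the remainder of the resolvent identity after $k=6$. Neither
affects $E_m$ for $m\le6$.

The finite Taylor polynomial may be re-expanded about any mean of the
$\lambda_i$. On symbols it is evaluated by the formal expansion that gave (16),
because the symbol $b$ of $(D^r-\zeta)^{-1}$ times an operator with symbol $a$ is
the unique formal solution of $((S+C)^r-\zeta)b=a$.

We expand about $(\lambda_0+\lambda_1)/2$, which is $S$ acting on the first factor.
The variable $\eta_i=\delta_i/2$ is $C$ acting on the $i$th factor. The mean of
$(\sum\theta_iy_i)^s/s!$ in $k+1$ variables is $k!\,\chi_s(y)/(k+s)!$, where
$\chi_s$ is the complete homogeneous symmetric polynomial. So the Taylor
coefficients $G_l$, $l=(l_1,\dots,l_k)$, of the $k$th term are given by
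\begin{gather*}
\sum_lG_l(\lambda)\,\eta_1^{l_1}\cdots\eta_k^{l_k}
=f(\lambda)\sum_{s\ge0}\frac{(-1)^{k+s}}{(k+s)!}\,\chi_s(y_0,\dots,y_k), \tag{21}\\
y_0=(\lambda+\eta_1)^r-\lambda^r,\qquad
y_i=(\lambda-\eta_1-2\eta_2-\dots-2\eta_i)^r-\lambda^r\quad(i\ge1).
\end{gather*}
Only $s\le|l|$ contributes to $G_l$. For $k=2$, for example, $G_{00}=f/2$,
$G_{10}=-f'/6$ and $G_{01}=-f'/3$. For $k=1$ the odd coefficients vanish, and
$G_0=-f$, $G_2=-f_2$, $G_4=-f_4$, where
\begin{gather*}
f_2=f\big(\tfrac16\varphi'^2-\tfrac12\varphi''\big),\\
f_4=f\big(\tfrac1{120}\varphi'^4-\tfrac1{12}\varphi'^2\varphi''+\tfrac18\varphi''^2
+\tfrac1{18}\varphi'\varphi'''-\tfrac1{24}\varphi''''\big). \tag{22}
\end{gather*}
Applying (9) to the first factor and the product of the others, we obtain the
main result. \emph{For every operator (2), every $n$ and $m=0,2,4,6$,}
\begin{multline*}
E_m(x|\Delta)=\frac{\gamma_{-m/2}}{(4\pi)^{n/2}}\,\Omega_{m/2}(x,0)\\
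+\Bigg[\sum_{k=1}^m\ \sum_{|l|\le m-k}
\Big(G_l(S)\,C^{l_1}p\ \Big|\ C^{l_2}p\star\dots\star C^{l_k}p\Big)\Bigg]_m .
\tag{23}
\end{multline*}
For $k=1$ the right entry is 1. The expansions above are accurate enough,
because the $k$th term needs its operators only through weight $6-k$. Thus
$\Phi(S)$ is needed through weight 5. The operator $C$ is needed through weight
4, since only its even powers occur at $k=1$. The product $\star$ is needed
through weight 3, since it first occurs at $k=3$.

Every integrand in (23) is $f$ times a polynomial in $\xi$. For a homogeneous
polynomial $a$ of degree $2s$, polar coordinates and integration by parts give
\[
\int\frac{d^n\xi}{(2\pi)^n}f^{(l)}a=\frac{(-1)^l\gamma_{s-l}}{(4\pi)^{n/2}}\av{a},
\qquad
\gamma_s=\frac{\Gamma\big((n/2+s)/r\big)}{r\,\Gamma(n/2+s)}. \tag{24}
\]
Here $\av{a}$ is $2^{-s}$ times the sum of the $(2s-1)!!$ complete contractions of
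the coefficient tensor of $a$. Odd polynomials give zero. The factor $\gamma_s$
is entire in $n/2+s$ and is understood by continuity.

Under the trace the result becomes much shorter. We have $\lambda_k=\lambda_0$, and
averaging over cyclic permutations replaces $g_{k+1}$ in (20) by
$g_k(\lambda_0,\dots,\lambda_{k-1})$. Let $\bar\lambda$ be the mean of these
variables and $\pi_s=\sum_i(\lambda_i-\bar\lambda)^s$. The simplex averages used in
(21) give, with all functions taken at $\bar\lambda$,
\begin{multline*}
g_k=f+f\Big(\frac{\varphi'^2}{2k(k+1)}-\frac{\varphi''}{2k}\Big)\pi_2\\
+f\Big(\frac{\varphi'\varphi''}{2k(k+1)}-\frac{\varphi'''}{6k}
-\frac{\varphi'^3}{3k(k+1)(k+2)}\Big)\pi_3+\dots
\end{multline*}
Write $\equiv$ for equality of cyclic averages through degree $6-k$.

For $k=2$ we have $g_2\equiv f(S)+f_2(S)C^2+f_4C^4$. For $k=3$ let $S$ and $C$ act
on the first factor. For any function $\Psi$,
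\begin{gather*}
f(S)\equiv f+\tfrac1{24}f''\pi_2-\tfrac1{144}f'''\pi_3,\qquad
\Psi(S)C^2\equiv\tfrac14\Psi\pi_2+\tfrac18\Psi'\pi_3,\\
\pi_3\equiv\tfrac13(\delta_1^2\delta_2-\delta_1\delta_2^2).
\end{gather*}
It follows that
\[
g_3\equiv f(S)-\tfrac12(f\varphi'')(S)\,C^2
-\tfrac1{240}f\varphi'^3(\delta_1^2\delta_2-\delta_1\delta_2^2).
\]
For $k=4$ let $S=(\lambda_0+\lambda_2)/2$ act on the product of the first two
factors. From $\sum\delta_i=0$ we get $f(S)\equiv f-\frac18f''\delta_1\delta_2$ and
$\pi_2\equiv-3\delta_1\delta_2-2\delta_1\delta_3$. Hence
\[
g_4\equiv f(S)+\tfrac1{20}f\varphi'^2(\delta_1\delta_2-\delta_1\delta_3)
+\tfrac14f\varphi''(\delta_1\delta_2+\delta_1\delta_3).
\]
For $k=5,6$ we have $g_k\equiv f(\lambda_0)$.

In terms of top degree, $\delta_i$ may be replaced by $-2i\,\xi\cdot\nabla$. The
first correction to a multiple $\star$--product is $\frac i2$ times the sum over
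pairs of factors of $\nabla a\cdot\partial b-\partial a\cdot\nabla b$. Also $C$ is
antisymmetric for $\langle\,,\rangle$. Put $q=p\star p$. \emph{Then for every
operator (2) and every $n$,}
\[
\int dx\,\tr E_6=\frac{\gamma_{-3}}{(4\pi)^{n/2}}\int dx\,\tr\Omega_3(x,0)
+\big[h_1+\dots+h_6\big]_6, \tag{25}
\]
\emph{where}
\begin{align*}
h_1&=\langle p,\,-f+\Omega_1f'-\Omega_2f''\rangle,\\
h_2&=\tfrac12\langle p,f(S)p\rangle-\tfrac12\langle Cp,f_2(S)Cp\rangle
+\tfrac12\langle\ddot p,f_4\ddot p\rangle,\\
h_3&=-\tfrac16\langle q,f(S)p\rangle+\tfrac1{12}\langle q,f\varphi''C^2p\rangle
+\tfrac i{180}\langle p,f\varphi'^3[\ddot p,\dot p]\rangle,\\
h_4&=\tfrac1{24}\langle q,f(S)q\rangle+\tfrac1{240}\langle f\varphi'^2,[\dot p,p]^2\rangle
-\tfrac1{48}\langle f\varphi'',\{\dot p,p\}^2\rangle,\\
h_5&=-\tfrac1{120}\Big\langle f,\ p^5+\tfrac{3i}2p^3[\nabla_\mu p,\partial_\mu p]
+\tfrac i2p^2\big(\nabla_\mu p\;p\;\partial_\mu p-\partial_\mu p\;p\;\nabla_\mu p\big)\Big\rangle,\\
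h_6&=\tfrac1{720}\langle f,p^6\rangle .
\end{align*}

Suppose now that $p_1=0$. Only $h_1$, $h_2$ and $h_3$ survive, and of (16) we need
only $f+f'S_2$. Integrate the rotation generators in (15) by parts. By (24), a
polynomial of degree $4r-2$ integrated against $f_2$ acquires the factor
$n\gamma_{2r-3}/(6(n+4r-4))$. With $\Omega_2,\Omega_3$ taken at $v=0$, we obtain
for all $r$ and $n$
\begin{align*}
&(4\pi)^{n/2}\int dx\,\tr E_6=\int dx\,\tr\Big\langle\!\!\Big\langle
\gamma_{-3}\Omega_3-\tfrac16\gamma_{3r-3}\,p_2^3\\
&\quad-\gamma_{r-3}\Big(p_6+\tfrac16Rp_4+\tfrac i6j_\mu\partial_\mu p_3
-\cM_{\mu\nu}\partial_\mu\partial_\nu p_2+\Omega_2p_2\Big)\\
&\quad+\gamma_{2r-3}\Big(p_2p_4+\tfrac12p_3^2+\tfrac1{12}Rp_2^2
-\tfrac18\nabla_\mu p_2\nabla_\mu p_2+\frac{n\,\dot p_2^{\,2}}{12(n+4r-4)}\\
&\qquad\qquad-\tfrac1{24}R_{\xi\mu\xi\nu}\,\partial_\mu p_2\,\partial_\nu p_2
-\tfrac18W_{\mu\xi}[\partial_\mu p_2,p_2]\Big)\Big\rangle\!\!\Big\rangle. \tag{26}
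\end{align*}
Six--derivative operators in six dimensions were left aside in [12]. For them
the constants are $\gamma_{-3}=1$, $\gamma_0=1/6$, $\gamma_3=1/360$ and
$\gamma_6=1/60480$.

For the operator (3) with $B=0$ we have $\gamma_{-1}=n\gamma_1$,
$\gamma_{-3}=n(n-4)\gamma_1$ and $\gamma_3=\gamma_1/(n+4)$. Put $V=V_{\mu\mu}$ and
$T_\mu=\nabla_\mu V+2\nabla_\nu V_{\mu\nu}$. Then (8) and (26) give
\begin{align*}
&\int dx\,\tr E_6=\frac1{(4\pi)^{n/2}}\frac{\Gamma((n+2)/4)}{2\Gamma((n+2)/2)}
\int dx\,\tr\bigg\{n(n-4)\Omega_3\\
&\quad+n\Big(\tfrac12\Omega_2V-2\cM_{\mu\nu}V_{\mu\nu}+\tfrac16j_\mu\hat N_\mu
-\tfrac16R\hat X\Big)-\tfrac12V\hat X-\tfrac14\hat N_\mu\hat N_\mu\\
&\quad+\tfrac1{48}R(V^2+2V_{\mu\nu}V_{\mu\nu})
-\tfrac1{24}(R_{\mu\nu}V_{\mu\alpha}V_{\alpha\nu}-R_{\mu\alpha\nu\beta}V_{\mu\nu}V_{\alpha\beta})\\
&\quad-\tfrac14W_{\mu\nu}V_{\mu\alpha}V_{\alpha\nu}
-\tfrac1{32}(\nabla_\mu V\nabla_\mu V+2\nabla_\mu V_{\alpha\beta}\nabla_\mu V_{\alpha\beta})\\
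&\quad+\frac{n\,(T_\mu T_\mu+2\nabla_\mu V_{\alpha\beta}\nabla_\mu V_{\alpha\beta}
+4\nabla_\mu V_{\alpha\beta}\nabla_\alpha V_{\mu\beta})}{96(n+4)}\\
&\quad+\frac{V^3+6VV_{\mu\nu}V_{\mu\nu}+8V_{\mu\nu}V_{\nu\alpha}V_{\alpha\mu}}{48(n+4)}\bigg\}.
\tag{27}
\end{align*}

These formulas can be compared with earlier results in three ways.

\emph{a)} At $n=6$, twice $(4\pi)^3$ times (27) is the integral of Casarin's
$b_6$, formula (B.9) of [12]. His $N_m$ is half of ours and his $U$ is our $X$.
All coefficients agree after integration by parts and use of
\begin{multline*}
\int\tr\big(\nabla_\mu V_{\alpha\beta}\nabla_\alpha V_{\mu\beta}
-\nabla_\mu V_{\mu\beta}\nabla_\alpha V_{\alpha\beta}\big)\\
=\int\tr\big(R_{\mu\alpha\nu\beta}V_{\mu\nu}V_{\alpha\beta}
-(R_{\mu\nu}+2W_{\mu\nu})V_{\mu\alpha}V_{\alpha\nu}\big).
\end{multline*}
The factorization argument of [12] works only at $n=6$, so it cannot give the
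dependence on $n$ in (27).

\emph{b)} At $m=4$, formula (23) extends the coefficient $E_4$ of [9] to every
order $2r$. The terms of (23) quadratic in $p$ with at most one derivative
reduce to
\[
\int\frac{d^n\xi}{(2\pi)^n}\,f\Big(\tfrac12p^2+\tfrac i6[\nabla_\mu p,\partial_\mu p]
+\tfrac i{12}[p,\nabla_\mu\partial_\mu p]\Big).
\]
Take $r=2$, put $b_\mu=B_{\mu\nu\nu}$, and remove the factor
$(4\pi)^{-n/2}\Gamma(\frac{n+4}4)/\Gamma(\frac{n+2}2)$. The terms containing both $V$
and $\nabla\cdot b$ are then
\[
-\frac{3\,V\,\nabla\cdot b+[\nabla\cdot b,V]}{8(n+2)} .
\]
This confirms the commutator that appears in [9] but not in [14], a discrepancy
which [9] left undecided. The other terms bilinear in $B$ and $V_{\mu\nu}$ also
agree with [9]. So does the coefficient $1/(3\cdot2^9(n+2)(n+6)(n+10))$ of the
fully contracted $B^4$.

\emph{c)} For $r=1$, a variation $\delta A_\mu$ of the connection has
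$p=-2i\,\delta A_\xi$. By $h_1$, it changes $\int\tr\Omega_3$ by $2\int\tr$ of the
weight--5 part of (18) at $v=\delta A$. This agrees with the direct variation of
Gilkey's coefficient in the form (B.8) of [12], and it tests (12) at its highest
weight. For $r=3$ and $\Delta=(D+X)^3$ with scalar $X$ in flat space, (26) gives
the term $-\frac1{12}\gamma_{-3}(\nabla X)^2$, as the relation between a Laplacian
and its powers [11] requires.

\begin{center}
{\Large\bf References}
\end{center}
\begin{enumerate}
\item Seeley R.T. Complex powers of an elliptic operator. Proc. Symp. Pure
Math. {\bf 10} (1967) 288--307.
\item Gusynin V.P. Seeley--Gilkey coefficients for fourth--order operators on a
Riemannian manifold. Nucl. Phys. {\bf B333} (1990) 296--316.
\item Barvinsky A.O., Wachowski W. Heat kernel expansion for higher order
minimal and nonminimal operators. Phys. Rev. {\bf D105} (2022) 065013.
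\item Barvinsky A.O., Vilkovisky G.A. The generalized Schwinger--De Witt
technique in gauge theories and quantum gravity. Phys. Rep. {\bf 119} (1985)
1--74.
\item Barvinsky A.O., Kurov A.V., Wachowski W. Commutator technique for the
heat kernel of minimal higher derivative operators. arXiv:2408.10990.
\item Basile T., Skvortsov E. A simple construction of heat kernels and
conformal anomalies via Fedosov deformation quantization. arXiv:2608.23784.
\item Derezi\'nski J., Latosi\'nski A., Siemssen D. Pseudodifferential Weyl
calculus on (pseudo-)Riemannian manifolds. arXiv:1806.01572.
\item Andersson L., Moser B., Oancea M.A., Paganini C.F., Schmid G.
Pseudodifferential Weyl calculus on vector bundles. arXiv:2507.11965.
\item Shovkovy I.A. Calculation of De Witt--Seeley--Gilkey coefficients for
minimal fourth--order operator. arXiv preprint, April 1995.
\item Gilkey P.B. The spectral geometry of a Riemannian manifold. J. Diff.
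Geom. {\bf 10} (1975) 601--618.
\item Fegan H.D., Gilkey P. Invariants of the heat equation. Pacific J. Math.
{\bf 117} (1985) 233--254.
\item Casarin L. Conformal anomalies in 6d 4-derivative theories: a
heat-kernel analysis. arXiv:2306.05944.
\item Casarin L., Tseytlin A.A. One-loop $\beta$-functions in 4-derivative gauge
theory in 6 dimensions. arXiv:1907.02501.
\item Lee H.W., Pac P.Y., Shin H.K. New algorithm for asymptotic expansions of
the heat kernel. Phys. Rev. {\bf D35} (1987) 2440--2447.
\end{enumerate}
\end{document}
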